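\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bw}{{\mathbf w}}

\begin{document}

\title[Chambers of the real resultant]{Chambers of the real resultant, and instability of spaces of non-resultant systems of $n$ homogeneous polynomials in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k>n$, the homology groups of spaces of non-resultant systems of $k$ real forms of growing degree $d$ in $\R^n$ are known to stabilize to those of spaces of even or odd maps of spheres. It is shown that for $k=n$ this fails already for connected components. Namely, if $n$ is large enough and $d$ runs through the multiples of 3, then the systems of any prescribed topological degree form $\exp(\Theta(d^{n-1}))$ components, whereas for $n=2$ they form only one. The number of deformation classes of real endomorphisms of $\CP^{n-1}$ has the same order of growth.
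\end{abstract}

\maketitle

\section{Main results}

\subsection{The number of chambers}
Let $\PP^k_{d,n}$ be the space of systems of $k$ real forms of degree $d$ in $n$ variables, and let $\Sigma$ be its {\em resultant} subset, formed by the systems vanishing at some point of $\R^n\setminus 0$. The rule $f\mapsto f/|f|$ defines a map
\begin{equation}\label{emb}
\PP^k_{d,n}\setminus\Sigma\to \EM_i(S^{n-1},S^{k-1}),\qquad i\equiv d \pmod 2,
\end{equation}
to the space of even ($i=0$) or odd ($i=1$) continuous maps of spheres.

If $k=n$, then $\Sigma$ is a hypersurface. We call the components of its complement {\em chambers}. By the Hopf theorem and its equivariant version, the components of $\EM_i(S^{n-1},S^{n-1})$ are classified by one invariant, which we call the {\em index}. For $i=1$ it is the degree of the map, an odd integer. For $i=0$ it is the degree of the induced map $\RP^{n-1}\to S^{n-1}$, which is an integer for even $n$ and a residue $0$ or $1$ modulo 2 for odd $n$.

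\begin{theorem}\label{main}
There is a number $n_0$ such that for any $n\geq n_0$ the following holds with some positive constants $c_1,c_2$ depending on $n$. Let $d$ be a sufficiently large multiple of $3$, and let $\iota$ be any value of the index for maps of the parity of $d$, with $|\iota|\leq c_1d^{n-1}$. Then the number of chambers of index $\iota$ in $\PP^n_{d,n}\setminus\Sigma$ is at least $\exp(c_1d^{n-1})$ and at most $\exp(c_2d^{n-1})$.
\end{theorem}

The upper bound is the easier one, and it needs no restrictions.

\begin{theorem}\label{upper}
For any $d,n,k$, the space $\PP^k_{d,n}\setminus\Sigma$ has at most
$$4^{D}\exp\left(2^{n+1}(4d+2)^{n-1}\right)$$
connected components, where $D=\dim\PP^k_{d,n}=k\binom{d+n-1}{n-1}$.
\end{theorem}

\subsection{Application to the stabilization problem}
If $k>n$, then the map (\ref{emb}) is a homology isomorphism in a range of dimensions growing linearly with $d$, see \cite{AKY}, \cite{KY}. The stable rational cohomology groups were calculated by Vassiliev \cite{V18}. He also notes there that the {\em limit} over $d$ gives the cohomology of $\EM_i$ for arbitrary $k$ and $n$. For $k\leq n$ this leaves the question whether the limit is ever attained.

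For $k=n$ this question should be asked for each value of the index separately, as in Segal's theorem on rational functions \cite{Segal}. The answer is positive for $n=2$: the systems of a given index form at most one chamber, which has the homology of a circle, see \cite{Brockett}, \cite{V2}. The index also classifies the chambers for $n=3$, $d=2$, see \cite{V3}. For complex systems the homological stabilization holds for $k=n$ in all dimensions, see \cite{Most}, \cite{Aum}. Theorem \ref{main} shows that the real situation is different.

\begin{corollary}
Let $n\geq n_0$. Fix the parity of $d$ and a value of the index, and let ${\mathcal C}_d$ be the set of chambers with this index. Consider the maps ${\mathcal C}_d\to{\mathcal C}_{d+2}$ given by the multiplication of all forms by the sum of squares of the variables. Their direct limit is one point, but infinitely many of them are not injective, and infinitely many are not surjective.
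\end{corollary}

Indeed, the limit is a point by the Weierstrass approximation theorem. If almost all these maps were injective, or almost all were surjective, then the cardinalities of the sets ${\mathcal C}_d$ would be bounded. \hfill $\Box$ \medskip

For odd $d$ and $k<n$ both spaces in (\ref{emb}) are empty by the Borsuk--Ulam theorem. So for odd maps and $n\geq n_0$ the answer is now complete: the non-empty spaces stabilize if and only if $k>n$.

The systems with a non-real common zero in $\CP^{n-1}$ form a set of codimension at least 2 in $\PP^n_{d,n}$, so their removal does not split any chamber. The remaining non-resultant systems, considered up to a factor, are the holomorphic endomorphisms of $\CP^{n-1}$ defined over $\R$.

\begin{corollary}
If $n\geq n_0$ and $d$ runs through the multiples of $3$, then the number of deformation classes of real endomorphisms of $\CP^{n-1}$ of algebraic degree $d$ is $\exp(\Theta(d^{n-1}))$. \hfill $\Box$
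\end{corollary}

\begin{remark}\rm
The complement of the {\em discriminant} of plane curves also has exponentially many components, but there the topology of the curves already separates exponentially many of them, see \cite{OK}. In our case all topological invariants are exhausted by the index, which takes at most $O(d^{n-1})$ values. Regions of complements of more general Chow hypersurfaces are studied in \cite{PW}.
\end{remark}

\subsection{The main construction}
Since no topological invariant is available, we show directly that certain systems cannot be moved far without crossing $\Sigma$.

In \S\ref{cubic} we construct a system of $n$ cubic forms. All but one of them vanish on a grid of $3^{n-1}$ points. The signs of the remaining form at these points determine the whole system locally, up to linear changes of coordinates and an error smaller than any power of $1/n$. The passage from signs to values adapts Beigel's argument for the function ODD-MAX-BIT \cite{Beigel} and uses the symmetrization of \cite{MP}.

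In \S\ref{trap} we glue $(d/3)^{n-1}$ such systems into one system of degree $d$ by Viro's patchworking \cite{Viro}; for the corresponding degenerations of resultants see \cite{KSZ}. The main point is Theorem \ref{trapped}: {\em all} systems of the resulting chamber have the same patchworked form, up to linear changes. All estimates are local, so one value of $n$ serves all $d$. In \S\ref{count} we count the chambers obtained.

\subsection{Notation}
Set $m=n-1$. In \S\S\ref{cubic}--\ref{count} the number $n$ is assumed to be large. The notation $\alpha\prec\beta$ means that $\alpha\leq n^c\beta$ with an {\em absolute} constant $c$; in particular, $c$ does not depend on $d$. The norm $\|\cdot\|$ of a polynomial, vector or matrix is the maximal modulus of its coefficients. The coefficient of a monomial $\nu$ in $G$ is denoted by $G[\nu]$. The standard basis of $\R^n$ is $e_0,\dots,e_m$.

We use two systems of coordinates in $\R^n$, related by
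$$x_0=y_0,\qquad x_a=y_a+2y_0\quad (a=1,\dots,m).$$
The subscripts of $x$ are taken modulo $n$, and $\partial_a=\partial/\partial y_a$. For $T\subset\{1,\dots,m\}$ we set $y^T=\prod_{a\in T}y_a$, and denote by $G|_T$ the result of substituting $y_a=0$ for all $a\geq 1$ outside $T$.

The {\em grid} $\Gamma$ is the set $\{-1,0,1\}^m$ in the chart $y_0=1$. Any function on $\Gamma$ is a unique polynomial of degree $\leq 2$ in each of $y_1,\dots,y_m$, and its degree is that of this polynomial. The leading forms of functions are multiplied as elements of the graded algebra
$$R=\R[y_1,\dots,y_m]/(y_1^3,\dots,y_m^3).$$
Its subalgebra generated by the $y_a$, $a\in T$, is denoted by $R_T$.

\section{A rigid system of cubic forms}\label{cubic}

\subsection{The system}
Set $K=[m^{1/3}]$. Choose $2K(K+1)$ disjoint triples in $\{1,\dots,m\}$, and call them {\em switches}. Give them {\em weights} $t_E$, so that each of the numbers $\pm2^{-j}$, $j=0,\dots,K$, is the weight of $K$ switches. Let $Z$ be the union of all switches, and $Y$ its complement in $\{1,\dots,m\}$.

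For any $i=0,\dots,m$ choose two distinct indices $i',i''\in Y$, different from $i-1,i,i+1$ modulo $n$. Do this so that any index belongs to at most 10 of the sets
$$S_i=\{i-1,i,i+1,i',i''\}\setminus\{0\}.$$
We also need a family ${\mathcal H}$ of triples in $\{1,\dots,m\}$, each having at most one element in $Z$. A switch $E$ is {\em remote} from a set $T$ if no $S_i$ meets both $E$ and $T$, and no triple of ${\mathcal H}$ consists of an element of $E$ and two elements of $T$.

\begin{lemma}\label{ext}
One can choose ${\mathcal H}$ so that the following holds for any set $T$ of at most $2000$ indices.

$($a$)$ For any $U\subset T$ there are distinct $b,c\in Y\setminus T$ with two properties. The triples of ${\mathcal H}$ contained in $T\cup\{b,c\}$ but not in $T$ are exactly the triples $\{a,b,c\}$, $a\in U$. No $S_i$ contains $b$ or $c$ together with another element of $T\cup\{b,c\}$.

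$($b$)$ At least $\sqrt K$ switches of each weight are remote from $T$.
\end{lemma}

\noindent
{\it Proof.} Include the allowed triples in ${\mathcal H}$ independently with probability $1/2$. Given $T$ and $U$, there are at least $m/10$ disjoint pairs $\{b,c\}$, and at least $K/2$ switches of each weight, satisfying the conditions concerning the $S_i$. They satisfy the conditions concerning ${\mathcal H}$ independently, with probabilities bounded below by a positive absolute constant. Hence the probability of failure is at most $e^{-cK}$ with an absolute $c>0$. The number of pairs $(T,U)$ is polynomial in $m$. \hfill $\Box$ \medskip

Fix such an ${\mathcal H}$. Let $2^l$ be the power of two with $n^2\leq2^l<2n^2$. The numbers $j2^{-l}$, $j=1,\dots,2^l$, are called {\em labels}. For any labels $\lambda_0,\dots,\lambda_m$ define the system $C=(q,u_1,\dots,u_m)$ by
$$u_a=y_a^3-y_ay_0^2,$$
\begin{equation}\label{q}
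q=\sum_{E\ \rm switch}t_Ey^E+\sum_{E\in{\mathcal H}}y^E+y_0\sum_{a\in Y}y_a^2+\sum_{i=0}^m\lambda_ix_iy_{i'}y_{i''}.
\end{equation}
All estimates below are uniform in the labels.

Write $q=p+y_0q_2$, where $p$ and $q_2$ depend on $y_1,\dots,y_m$ only. Their coefficients are bounded by an absolute constant. The form $p$ is a sum $\sum t_Ey^E$ over triples; the triples with $t_E\neq0$ are called {\em edges}. The indices $b,c$ supplied by Lemma \ref{ext}(a) are called {\em new}. For them we have
\begin{equation}\label{new}
q|_{T\cup\{b,c\}}=q|_T+y_0(y_b^2+y_c^2)+y_by_c\sum_{a\in U}y_a .
\end{equation}
By applying this first with $U=\emptyset$, keeping only $b$, and then with $U=\{b\}$, we can also adjoin to $T$ an {\em isolated edge} with coefficient 1.

A switch $E$ is {\em free} at a point $y\in\Gamma$ if $y$ vanishes on $E$, and $E$ is remote from the set $\{a\in Y: y_a\neq0\}$. To {\em turn it on} means to replace its three coordinates by 1. This adds $t_E$ to $q(y)$ and leaves all other free switches free. Denote by $\Gamma_0$ the set of zeros of $q$ in $\Gamma$ at which at least $\sqrt K/2$ switches of each weight are free.

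For a vector function $h=(h_0,\dots,h_m)$, define a function on $\Gamma$ by
$$\Lambda h=h_0-\sum_{a=1}^m\frac{h_a}{3y_a^2-1}\,\partial_aq .$$
If $C$ is replaced by $C+h$, then the zeros of the last $m$ forms move, and $\Lambda h$ is the first variation of the remaining form at these zeros. We have $\Lambda(\partial_aC)=0$ for $a\geq1$, and $\Lambda(\partial_0C)=3q$ by Euler's identity.

A system of cubic forms is called {\em trivial} if it equals $MC+VC$, where $M$ is a constant matrix and $VC$ is the derivative of $C$ along a linear vector field $V$. For trivial $h$ the function $\Lambda h$ vanishes on $\Gamma_0$. Finally, set
$$L_i=\frac{x_{i-1}x_{i+1}}{x_i}\,y_{i'}y_{i''},\qquad i=0,\dots,m.$$

\begin{proposition}\label{rigid}
Let $g$ be a system of $n$ cubic forms, and $\kappa_0,\dots,\kappa_m$ real numbers. Suppose that $|\Lambda g+\sum\kappa_iL_i|\leq\varepsilon$ on $\Gamma_0$. Then $|\kappa_i|\prec\varepsilon$ for all $i$, and $\|g-MC-VC\|\prec\varepsilon$ for some $M,V$ with $\|M\|,\|V\|\prec\|g\|+\varepsilon$.
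\end{proposition}

In the rest of \S\ref{cubic}, a quantity is {\em negligible} if it is $\prec\varepsilon$, and $\approx$ denotes equality up to a negligible one. The arguments using this sign are linear. They consist of a bounded number of stages, and each stage takes combinations of polynomially many earlier relations with polynomially bounded factors. Therefore negligible terms may be discarded as they arise.

\subsection{From signs to values}

\begin{lemma}[cf. \cite{Beigel}]\label{signs}
There is an absolute constant $\gamma>0$ with the following property. Let $P$ be a function of degree $\leq7$ on $\Gamma$, such that $P\geq-\varepsilon$ wherever $q>0$, and $P\leq\varepsilon$ wherever $q<0$. Then
$$|P|\leq2\varepsilon+2^{-\gamma K}\max_\Gamma|P|\qquad\mbox{on }\Gamma_0 .$$
\end{lemma}

\noindent
{\it Proof.} There is an absolute constant $k_0$ such that any polynomial $\varphi$ of degree $\leq7$ with $\varphi(0)=1$ and $\varphi(1),\dots,\varphi(k_0)\leq1/2$ takes a value $\leq-2$ at one of the points $1,\dots,k_0$. Indeed, otherwise $\varphi(k_0t)$ has bounded coefficients by Lagrange interpolation, and $\varphi(0)-\varphi(1)=O(1/k_0)$. Fix $r$ with $2^r>k_0$, and set $\gamma=1/r$.

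Let $y^{(0)}\in\Gamma_0$ and $|P(y^{(0)})|>2\varepsilon$. We construct points $y^{(j)}$, $j\leq[K/r]+1$, with
$$|q(y^{(j)})|<2^{jr-K},\qquad |P(y^{(j)})|\geq2^j|P(y^{(0)})|.$$
Given $y^{(j)}$, take $k_0$ free switches whose weight has modulus $2^{jr-K}$ and sign opposite to that of $P(y^{(j)})$. After turning on any non-empty set of them, $q$ has the sign of this weight. The mean value of $P/P(y^{(j)})$ over all ways to turn on $t$ of them is a polynomial $\varphi(t)$ as above. Hence one of these ways at least doubles $|P|$, and it gives $y^{(j+1)}$. The last point obtained proves the inequality. \hfill $\Box$

\subsection{Division by $q$}
Suppose that a set $T'$ is obtained from $T$ by adding disjoint {\em blocks} of indices. Let the blocks be divided into families, each with at least 30 members. For each family, denote by the same letter $\xi$ the sum of the monomials $y^E$ over its blocks $E$, and a formal variable of the same degree.

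Define the $R_T$-linear {\em contraction} $\pi$ from $R_{T'}$ to the polynomial ring over $R_T$ in these formal variables. It takes the product of $j$ distinct blocks from a family of $J$ members to
$$\xi^j/\left(J(J-1)\cdots(J-j+1)\right).$$
It is multiplicative with respect to different families, and it kills all other monomials in the added variables. If we multiply a product of $j$ distinct blocks by $\xi$, we get $J-j$ products of $j+1$ distinct blocks and some killed monomials. The product of a killed monomial and a block is killed as well. Therefore
$$\pi(\xi H)=\xi\,\pi(H)\qquad\mbox{if }\deg H\leq25.$$

Call a form $G\in R$ {\em locally divisible} if, for any set $T$ of at most 1000 indices, $G|_T\approx p|_TH$ for some form $H\in R_T$ of degree $\deg G-3$. If $\deg G<3$, this means that $G\approx0$.

\begin{lemma}\label{div}
If a function $G$ of degree $\leq r\leq7$ is negligible on $\Gamma_0$, then its form of degree $r$ is locally divisible.
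\end{lemma}

\noindent
{\it Proof.} Adjoin 55 isolated edges to the given set, and denote the result by $T$. First we show that, as functions on the grid,
\begin{equation}\label{qH}
G|_T\approx q|_TH,\qquad\deg H\leq25 .
\end{equation}
Fix $\lceil\sqrt K\,\rceil$ switches of each weight, remote from $T$. Let $y\in\Gamma$ be supported in $T$, and let $\bj=(j_t)$ be a vector whose coordinates are numbered by the weights $t$. Denote by $\bar G(y,\bj)$ the mean value of $G$ over all ways to turn on $j_t$ of the fixed switches of each weight $t$. This is a polynomial of degree $\leq7$ in $y$ and $\bj$.

Let ${\mathbf e}(t)$ be the basic vectors in the space of all $\bj$. The $2K+1$ vectors
$${\mathbf e}(2^{-j})+{\mathbf e}(-2^{-j})\quad(j\leq K),\qquad {\mathbf e}(2^{-j})+2{\mathbf e}(-2^{-j-1})\quad(j<K)$$
form a basis $\{{\mathbf r}_i\}$ of the hyperplane $\sum tj_t=0$. The vectors ${\mathbf e}(t)-t\,{\mathbf e}(1)$ have bounded coordinates in this basis.

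The number $q(y)$ is bounded and belongs to $2^{-K}\Z$. Its binary expansion gives a vector $\bj^0$ with bounded non-negative integer coordinates such that $q(y)+\sum tj^0_t=0$. Consider the polynomial
$$z\mapsto\bar G\Big(y,\ \bj^0+\sum z_i{\mathbf r}_i\Big).$$
At non-negative integer points with $\sum z_i\leq7$ it is a mean of values of $G$ on $\Gamma_0$, so it is negligible. By Newton's interpolation formula it is then negligible whenever all $|z_i|\prec1$. In particular, $\bar G(y,-q(y){\mathbf e}(1))\approx0$. Write $\bar G(y,s\,{\mathbf e}(1))=\sum_{j=0}^7s^jG_j(y)$. Since $G_0=G|_T$, we get (\ref{qH}) with $H=\sum_{j\geq1}(-q)^{j-1}G_j$.

Next, let $H'\in R_T$ be a form of degree $\leq25$ with $p|_TH'\approx0$. We claim that $H'\approx0$. Any monomial $\nu$ of this degree misses some 30 of the adjoined edges. Contract this family, denoting its sum by $\zeta$. We get $(p'+\zeta)\pi(H')\approx0$, where $p'$ does not contain $\zeta$. Hence $\pi(H')\approx0$, and so $H'[\nu]\approx0$.

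Applying this to the components of $H$ in (\ref{qH}), starting from the highest one, we see that those of degree $>r-3$ are negligible. It remains to take the terms of degree $r$ in (\ref{qH}). \hfill $\Box$

\subsection{Proof of Proposition \ref{rigid}}
On the grid, $1/x_a$ with $a\geq 1$ is a quadratic polynomial in $y_a$ with leading coefficient $1/6$. So the leading form of $L_i$ is, up to the factor $1/6$ or $1$, the monomial
$$\mu_i=y_{i-1}y_i^2y_{i+1}y_{i'}y_{i''}\qquad(\mbox{with }y_0=1).$$
These monomials are distinct, and $\mu_i$ is supported on $S_i$. Their degrees are 4 for $i=0$, 5 for $i=1,m$, and 6 otherwise. By Lemma \ref{ext}(a), adjoining new indices to a set $T$ never creates further subsets $S_i$ in it.

\begin{lemma}\label{syz}
Let $2\leq r\leq5$. Let $v_1,\dots,v_m\in R$ be forms of degree $r$, where $v_a$ is divisible by $y_a$, and by $y_a^2$ if $r\geq4$. Let $\mu$ be a linear combination of the $\mu_i$ of degree $r+2$. Suppose that $\sum v_a\partial_ap+\mu$ is locally divisible. Then $\mu\approx0$, and

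$($a$)$ if $r=5$, then $v_a\approx\beta_ay_a^2p$ with some constants $\beta_a$;

$($b$)$ if $r=4$, then $v_a\approx0$;

$($c$)$ if $r\leq3$, then $v_a\approx y_a\rho$, where the form $\rho$ does not depend on $a$.
\end{lemma}

\noindent
{\it Proof of $($a$)$ and $($b$)$.} Write $v_a=y_a^2\alpha_a$. Take any $T$ with $|T|\leq7$. For each $a\in T$ adjoin successively 30 new pairs with $U=\{a\}$, and denote the sum of this family by $\xi_a$. Also adjoin 30 isolated edges, with the sum $\zeta$. On the enlarged set, $p$ and $\partial_ap$ ($a\in T$) are equal to
$$\zeta'=\zeta+p|_T+\sum_{a\in T}y_a\xi_a\qquad\mbox{and}\qquad\xi_a'=\xi_a+\partial_a(p|_T).$$
These elements are again free polynomial generators over $R_T$. The contraction kills $v_b\partial_bp$ for new $b$, since this term is divisible by $y_b^2$. Thus we have
$$\sum_{a\in T}y_a^2\,\pi(\alpha_a)\,\xi'_a+\mu|_T\approx\zeta'\pi(H).$$
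Since $\deg\alpha_a\leq3$, we can write
$$\pi(\alpha_a)=\alpha'_a+\sum_{j\in T}\ell_{aj}\xi'_j+\beta_a\zeta'.$$
Here $\alpha_a',\ell_{aj}\in R_T$, $\deg\ell_{aj}\leq1$, and $\beta_a$ is a constant, equal to zero if $r=4$.

Set $\zeta'=0$ and compare the coefficients of the monomials in the $\xi'_a$. We get $\mu|_T\approx0$, $y_a^2\alpha'_a\approx0$, and $y_a^2\ell_{aj}+y_j^2\ell_{ja}\approx0$. For $a\neq j$ the last two summands have no common monomials, because their degree is at most 3. So $y_a^2\ell_{aj}\approx0$ for all $a,j$, and $y_a^2\pi(\alpha_a)\approx\beta_ay_a^2\zeta'$. Setting now $\zeta=0$ and all $\xi_j=0$, we obtain $v_a|_T\approx\beta_ay_a^2p|_T$.

For each $a$, fix an edge with coefficient 1 not containing $a$. If $T$ contains this edge, then $\beta_a$ is determined by the corresponding coefficient of $v_a$. Since any monomial of $v_a$ involves at most four variables, the assertions follow. \smallskip

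\noindent
{\it Proof of $($c$)$.} Write $v_a=y_a\rho_a$. On any set of at most 1000 indices the hypothesis reads
\begin{equation}\label{edges}
\sum_Et_Ey^E\Big(\sum_{a\in E}\rho_a-H\Big)+\mu\approx0 .
\end{equation}
The monomials containing new indices do not occur in $\mu$ here. Let $\nu$ be a monomial of degree $r-1$ with support $J$. Call an index $a$ {\em generic} for $\nu$ if $a\notin J$ and $J\cup\{a\}$ is not an edge.

If $a,a'$ are generic, adjoin to $J\cup\{a,a'\}$ a new pair $b,c$ with $U=\{a,a'\}$. The coefficients of $y_ay_by_c\nu$ and $y_{a'}y_by_c\nu$ in (\ref{edges}) show that $\rho_a[\nu]\approx\rho_{a'}[\nu]$. Define $\rho[\nu]$ as this common value. Subtracting $\rho$ from all $\rho_a$, and $3\rho$ from $H$, we may assume that $\rho_a[\nu]\approx0$ whenever $a$ is generic for $\nu$.

From now on, let us always add one isolated edge $E$ to the set in use. The coefficient of $y^E\nu$ then shows that $H[\nu]\approx0$ for all $\nu$ supported in the previous set. There remain two kinds of non-generic indices.

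Let $a\in J$ and $y_a\nu\neq0$ in $R$. Adjoin $b,c$ with $U=\{a\}$. The coefficient of $y_ay_by_c\nu$ gives $\rho_a[\nu]\approx0$.

Let $J\cup\{a\}$ be an edge with coefficient $t$. Adjoin successively two new pairs with $U=\{a\}$, and let $\nu',\nu''$ be their monomials. The coefficients of $y_a\nu\nu'$, $y_a\nu\nu''$ and $y_a\nu'\nu''$ give
$$\rho_a[\nu]+t\rho_a[\nu']\approx0,\qquad\rho_a[\nu]+t\rho_a[\nu'']\approx0,\qquad\rho_a[\nu']+\rho_a[\nu'']\approx0 .$$
Hence again $\rho_a[\nu]\approx0$. So all $y_a\rho_a$ are negligible, and by (\ref{edges}) so is $\mu$. \hfill $\Box$ \medskip

Now we prove Proposition \ref{rigid}. Set $v_a=-g_a/(3y_a^2-1)$, so that the function
$$G=g_0+\sum v_a\partial_aq+\sum\kappa_iL_i$$
is negligible on $\Gamma_0$. Expand $g_a$ in the polynomials $1$, $y_a$, $3y_a^2-1$, $u_a$ of the variable $y_a$. This shows that, on the grid,
\begin{equation}\label{va}
v_a=\left(\tfrac32y_a^2-1\right)\alpha+y_a\alpha'+\alpha'',
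\end{equation}
where $\alpha,\alpha',\alpha''$ do not contain $y_a$ and have degrees at most $3,2,1$ respectively. Thus $\deg v_a\leq5$ and $\deg G\leq7$. Moreover, if all $v_a$ have degree $\leq r$ with $r\geq2$, then their forms of degree $r$ have the divisibility properties required in Lemma \ref{syz}.

We apply Lemmas \ref{div} and \ref{syz} with $r=5,4,3,2$ in turn. Subtracting trivial systems from $g$ does not change $G$ on $\Gamma_0$.

The case $r=5$ shows that, after subtracting multiples of $q$ from the $g_a$, we have $\deg v_a\leq4$. The case $r=4$ then gives $\deg v_a\leq3$, and $\kappa_i\approx0$ for $i\neq0,1,m$. The case $r=3$ gives $\kappa_1\approx\kappa_m\approx0$ and $v_a\approx y_a\rho+v'_a$. Here $\rho$ is a quadratic form, $\deg v'_a\leq2$, and the quadratic part $v''_a$ of $v_a'$ is divisible by $y_a$.

Let us show that $\rho\approx0$. In the chart $y_0=1$ we have $\sum y_a\partial_aq=3q-q_2$. So the function $G-3\rho q$ has degree $\leq4$, and by Lemma \ref{div} the form
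$$\sum v''_a\partial_ap-\rho q_2+\kappa_0\mu_0$$
is locally divisible. All monomials of the first sum, and of any multiple of $p$, contain an edge in their supports. Let $\nu$ be a quadratic monomial, and adjoin to its support a new pair $b,c$ with $U=\emptyset$. By (\ref{new}), the coefficients of $\nu y_b^2$, $\nu y_c^2$ and $y_b^2y_c^2$ give
$$\rho[\nu]+q_2[\nu]\rho[y_b^2]\approx0,\qquad\rho[\nu]+q_2[\nu]\rho[y_c^2]\approx0,\qquad\rho[y_b^2]+\rho[y_c^2]\approx0 .$$
Hence $\rho[\nu]\approx0$, and we may assume that $\deg v_a\leq2$.

The case $r=2$ gives $\kappa_0\approx0$ and $v_a\approx y_a\ell+\ell_a$ with linear forms $\ell,\ell_a$. The trivial system $\ell\,\partial_0C-\sum\ell_a\partial_aC$ has exactly these $v_a$. After subtracting it, $g_1,\dots,g_m$ vanish on $\Gamma$, and so they are linear combinations of the $u_a$.

Now $G=g_0$. By Lemma \ref{div} its cubic part is a constant multiple of $p$; the constant does not depend on $T$ if we include a fixed edge with coefficient 1 in all $T$. Subtract this multiple of $q$ from $g_0$. Then Lemma \ref{div} with $r=2,1,0$ shows that $g_0$ is a combination of the $u_a$ as well.

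The coefficients of all subtracted systems were read from those of $g$. This gives the bound for $M$ and $V$. \hfill $\Box$

\subsection{Restriction to coordinate hyperplanes}
Denote the Euler vector field by ${\mathcal E}$, so that ${\mathcal E}C=3C$.

\begin{proposition}\label{facet}
Let $M$ be a matrix, $W$ a linear vector field, and $\ell$ a linear form. Suppose that
$$MC+WC+\ell\,y_{i'}y_{i''}e_0\approx0\qquad\mbox{on the hyperplane }x_i=0 .$$
Then there is a number $\alpha$ such that $M\approx-3\alpha\,\Id$, and on this hyperplane $W\approx\alpha{\mathcal E}$ and $\ell\approx0$.
\end{proposition}

\noindent
{\it Proof.} Write $W=\sum W_a\partial_a$. Eliminate $y_i$ from all forms by means of the equation $x_i=0$. For $a\geq1$, the $a$-th component of our relation is
\begin{equation}\label{comp}
M_{a0}q+\sum_{j\geq1}M_{aj}u_j+W_a(3y_a^2-y_0^2)-2W_0y_0y_a\approx0 .
\end{equation}
The monomial of an edge with coefficient 1, not containing $i$, shows that $M_{a0}\approx0$.

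Let $i=0$, so that $y_0=0$. Then (\ref{comp}) gives $W_a\approx\alpha_ay_a$ with constants $\alpha_a$. The zeroth component becomes
$$M_{00}p+\sum M_{0j}y_j^3+W_0q_2+\sum\alpha_ay_a\partial_ap+\ell\,y_{0'}y_{0''}\approx0 .$$
Given $a\neq a'$, adjoin to $S_0\cup\{a,a'\}$ a new pair $b,c$ with $U=\{a,a'\}$. The monomial $y_ay_b^2$ gives $W_0[y_a]\approx0$. The monomials $y_ay_by_c$ and $y_{a'}y_by_c$ give $\alpha_a\approx\alpha_{a'}$. So $W\approx\alpha{\mathcal E}$.

Let $i\geq1$, so that $y_i=-2y_0$ and $u_i=-6y_0^3$. For distinct $a,j\notin\{0,i\}$, the monomials $y_jy_a^2$ and $y_0y_ay_j$ in (\ref{comp}) give $W_a[y_j]\approx W_0[y_j]\approx0$. Subtracting a multiple of $(-3\,\Id,{\mathcal E})$ from $(M,W)$, we may assume that $W_0\approx0$. Then the monomials $y_0y_a^2$, $y_a^3$ and $y_ay_0^2$ give $W_a\approx0$ for $a\neq i$. The relation (\ref{comp}) with $a=i$ gives $W_i\approx\beta y_0$. The zeroth component becomes
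$$M_{00}q+\sum M_{0j}u_j+\beta y_0\partial_iq+\ell\,y_{i'}y_{i''}\approx0 .$$
An isolated edge adjoined to $S_i$ gives $M_{00}\approx0$. Then the monomial $y_0y_by_c$, where $b,c$ are adjoined to $S_i$ with $U=\{i\}$, gives $\beta\approx0$.

In both cases we are reduced to $W\approx0$. Then $M_{00}\approx0$, by an isolated edge. The forms $u_1,\dots,u_m$ and $\ell\,y_{i'}y_{i''}$ have pairwise no common monomials, so $M\approx0$ and $\ell\approx0$. \hfill $\Box$

\section{The construction of chambers}\label{trap}

\subsection{Alcoves}
Let $d=3N$, $N\geq2$. Consider the simplex $\Delta$ of points $\bw=(w_0,\dots,w_m)$ with $w_l\geq0$ and $\sum w_l=N$. Cut it by all hyperplanes on which a sum of consecutive coordinates is an integer. This gives the standard triangulation into $N^m$ unimodular simplices, called {\em alcoves}, see e.g. \cite{LP}.

Use the coordinates $z_l=w_0+\dots+w_{l-1}$, $l=0,\dots,m$, considered up to a common shift. The vertices of an alcove are then obtained from any one of them by adding the $n$ basic vectors one by one in some order. Give each vertex the {\em colour} $\sum z_l$ modulo $n$. We use the following consequences of this description.

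\smallskip
(A1) Any alcove $\sigma$ has one vertex $\bw_i$ of each colour $i$. If the facet opposite to $\bw_i$ is interior, then the alcove $\sigma_i$ on its other side has the vertex $\bw'_i=\bw_{i-1}+\bw_{i+1}-\bw_i$ in place of $\bw_i$. We call $\bw_i$ and $\bw'_i$ {\em partners}. A vertex has at most $n(n-1)$ partners.

(A2) A corner $Ne_l$ of $\Delta$ lies in only one alcove. The other vertices of this alcove are $(N-1)e_l+e_r$, $r\neq l$.

(A3) Any two alcoves containing a vertex $\bw$ are connected by a chain of at most $n^2$ adjacent alcoves containing $\bw$. If $\bw$ is not a corner and $i$ is not its colour, then $\bw$ lies in some pair of alcoves $\sigma,\sigma_i$.
\smallskip

In (A3), the chain is obtained by following a generic segment. To check the second assertion, note that the neighbours of $\bw$ are obtained by adding 1 to the coordinates $z_l$, $l\in J$, which adds $|J|$ to the colour. The only restriction is that $l\in J$ and $w_l=0$ imply $l+1\in J$. These implications split $\Z/n$ into as many chains as $\bw$ has non-zero coordinates. If there are at least two chains, then there are at least two sets $J$ of each cardinality $1,\dots,m$. So $\bw$ has two neighbours of colour $i$, and some chain of alcoves around $\bw$ changes the vertex of this colour.

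A {\em labelling} assigns a label to each vertex, so that partners get different labels. Fix a labelling, and let $C_\sigma=(q_\sigma,u_1,\dots,u_m)$ be the system of \S\ref{cubic} in which $\lambda_i$ is the label of $\bw_i$. By (\ref{q}),
\begin{equation}\label{jump}
C_{\sigma_i}=C_\sigma+\delta_i\,x_iy_{i'}y_{i''}e_0,\qquad 1/(2n^2)<|\delta_i|<1 .
\end{equation}

\subsection{Frames}
Let $f\in\PP^n_{d,n}$ be a system in the variables $X_0,\dots,X_m$. Take positive numbers $s_\bw$ for all vertices, and matrices $A_\sigma$ with $|\det A_\sigma|=1$ for all alcoves. For an alcove $\sigma$, the monomials
$$x_i=s_{\bw_i}X^{\bw_i}$$
are coordinates in the positive orthant. Any exponent $\ba$ of degree $d$ has a unique expression $\sum b_i\bw_i$ with integer $b_i$, and $\sum b_i=3$. Therefore
$$F_\sigma(x)=A_\sigma f(X)$$
is a system of homogeneous Laurent polynomials of degree 3. Let $F^+_\sigma$ be the sum of its polynomial terms. Adjacent alcoves are related by
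\begin{equation}\label{trans}
F_\sigma(x)=A_\sigma A_{\sigma_i}^{-1}\,F_{\sigma_i}\Big(x_0,\dots,\epsilon_{\sigma,i}\frac{x_{i-1}x_{i+1}}{x_i},\dots,x_m\Big),
\end{equation}
where only the $i$-th argument is changed, and
$$\epsilon_{\sigma,i}=\frac{s_{\bw_i}s_{\bw'_i}}{s_{\bw_{i-1}}s_{\bw_{i+1}}}\ .$$

\begin{definition}\rm
The collection $(s_\bw,A_\sigma)$ is a {\em $\theta$-frame} of $f$ if, for all alcoves and all their interior facets,
$$\|F^+_\sigma-C_\sigma\|<\theta,\qquad\|A_\sigma A_{\sigma_i}^{-1}-\Id\|<\theta,\qquad\epsilon_{\sigma,i}<\theta .$$
\end{definition}

Set $\eta=2^{-\gamma K/2}$, with $\gamma$ from Lemma \ref{signs}. This number decreases faster than any power of $1/n$. From now on, {\em negligible} means $\prec\eta^2$.

For a Laurent polynomial $F=\sum c_\bb x^\bb$ set $\|F\|_*=\sum8^{|\bb|}\|c_\bb\|$, where $|\bb|=\sum|b_i|$. Up to a constant factor, this norm bounds $F$ and its partial derivatives of orders 1 and 2 on the box $\{y_0=1,\ |y_a|\leq3/2\}$.

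\begin{lemma}\label{expand}
For any $\theta$-frame with $\theta\prec\eta$, we have $\|F_\sigma-C_\sigma\|_*\prec\eta$. Moreover, in the norm $\|\cdot\|_*$,
\begin{equation}\label{exp}
F_\sigma\approx F_\sigma^++\sum_i\epsilon_{\sigma,i}\,\frac{x_{i-1}x_{i+1}}{x_i}\,\frac{\partial C_{\sigma_i}}{\partial x_i}\Big|_{x_i=0},
\end{equation}
where the sum is over the interior facets of $\sigma$.
\end{lemma}

\noindent
{\it Proof.} Consider a term of $F_\sigma$ with $b_i=-j<0$. The $i$-th facet is then interior. By (\ref{trans}), our term comes from a term of $F_{\sigma_i}$ with an exponent $\bb'$ such that $b'_i=j$ and $|\bb|\leq|\bb'|+2j$. Its norm is at most $2(64\epsilon_{\sigma,i})^j$ times the norm of that term.

Let $S=\max_\sigma\|F_\sigma\|_*$. It follows that $\|F_\sigma-F^+_\sigma\|_*\leq128n\theta S$ for all $\sigma$. Hence $S\prec1$, which gives the first assertion. The same estimate shows that the terms with $j\geq2$, and those coming from non-polynomial terms of $F_{\sigma_i}$, have a negligible total norm. The remaining terms come from the part of $F^+_{\sigma_i}$ linear in $x_i$. They have only one negative exponent, and they give the $i$-th summand in (\ref{exp}). \hfill $\Box$ \medskip

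By this lemma and the implicit function theorem, for any $y\in\Gamma$ the last $m$ components of $F_\sigma$ have exactly one common zero $\hat y$ in the chart $y_0=1$ with $\|\hat y-y\|<1/10$. It is non-degenerate, $\|\hat y-y\|\prec\eta$, and
\begin{equation}\label{value}
F_{\sigma,0}(\hat y)\approx q_\sigma(y)+\Lambda(F_\sigma-C_\sigma)(y).
\end{equation}
If $f\notin\Sigma$, then the left-hand side is not zero. Denote its sign by $\omega(\sigma,y)$, and call the function $\omega$ the {\em sign vector} of the frame. It does not change when $f$ and the frame vary continuously, as long as $f\notin\Sigma$ and $\theta\prec\eta$.

A sign vector is {\em admissible} if $\omega(\sigma,y)=\sign q_\sigma(y)$ whenever $q_\sigma(y)\neq0$. Denote by $\Omega(\omega)$ the set of all $f\notin\Sigma$ such that, for some $B\in GL_n(\R)$, the system $f\circ B$ has an $\eta$-frame with the sign vector $\omega$. This set is also invariant under multiplication of $f$ by invertible matrices, since a scalar factor can be absorbed by the numbers $s_\bw$.

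\begin{theorem}\label{trapped}
If $n$ is large enough, then for any $N\geq2$, any labelling and any admissible $\omega$, the set $\Omega(\omega)$ is a union of chambers.
\end{theorem}

\subsection{Improvement of frames}

\begin{proposition}\label{improve}
Suppose that $f\notin\Sigma$ has an $\eta$-frame with an admissible sign vector $\omega$. Then, for some $B\in GL_n(\R)$, the system $f\circ B$ has an $\eta/2$-frame with the sign vector $\omega$.
\end{proposition}

\noindent
{\it Proof.} 1. {\it One alcove.} By (\ref{jump}), the factor of $\epsilon_{\sigma,i}$ in (\ref{exp}) differs from
$$\frac{x_{i-1}x_{i+1}}{x_i}\,\frac{\partial C_\sigma}{\partial x_i}+\delta_iL_ie_0$$
by a system $g^{(i)}$ of cubic forms with $\|g^{(i)}\|\prec1$. The operator $\Lambda$ takes the first summand here to 0 for $i\geq1$, and to $3x_mx_1q_\sigma$ for $i=0$. Put $\epsilon_{\sigma,i}=0$ for boundary facets, and
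$$g=F^+_\sigma-C_\sigma+\sum\epsilon_{\sigma,i}\,g^{(i)},\qquad\kappa_i=\delta_i\epsilon_{\sigma,i}.$$
Then (\ref{value}) becomes
$$F_{\sigma,0}(\hat y)\approx(1+3\epsilon_{\sigma,0}x_mx_1)q_\sigma+\Lambda g+\sum\kappa_iL_i .$$
By (\ref{va}) the right-hand side has degree $\leq7$, and its values are $\prec1$. Since $\omega$ is admissible, Lemma \ref{signs} shows that it is negligible on $\Gamma_0$. Now Proposition \ref{rigid} and the lower bound for $|\delta_i|$ give
\begin{equation}\label{triv}
\epsilon_{\sigma,i}\approx0,\qquad F^+_\sigma\approx C_\sigma+M_\sigma C_\sigma+V_\sigma C_\sigma,\qquad\|M_\sigma\|,\|V_\sigma\|\prec\eta .
\end{equation}
By Euler's identity we can take $M_\sigma$ with zero trace.

\smallskip
2. {\it Adjacent alcoves.} Write $A_\sigma A_{\sigma_i}^{-1}=\Id+M'$. This matrix has determinant 1, so the trace of $M'$ is negligible. By (\ref{trans}), $F^+_\sigma=(\Id+M')F^+_{\sigma_i}$ on the hyperplane $x_i=0$. Substituting (\ref{triv}) and (\ref{jump}), we get on this hyperplane
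$$(M_\sigma-M_{\sigma_i}-M')C_\sigma+(V_\sigma-V_{\sigma_i})C_\sigma-\delta_i\,(V_{\sigma_i}x_i)\,y_{i'}y_{i''}e_0\approx0 .$$
Apply Proposition \ref{facet}. Taking traces shows that its number $\alpha$ is negligible. Hence $M'\approx M_\sigma-M_{\sigma_i}$.

Write the vector fields as matrices in the coordinates $x$. The same proposition says that, for $j\neq i$, the $j$-th columns of $V_\sigma$ and $V_{\sigma_i}$ agree, and their $i$-th entries vanish, up to negligible errors. By (A3), the $j$-th column of $V_\sigma$ therefore depends only on the vertex $\bw$ of colour $j$ of $\sigma$, and it is proportional to $e_j$ unless $\bw$ is a corner. Both statements hold up to negligible errors. Denote the $j$-th entry of this column by $\alpha_\bw$.

Replace $A_\sigma$ by $\exp(-M_\sigma)A_\sigma$, and $s_\bw$ by $(1+\alpha_\bw)s_\bw$. After this, all quantities in the definition of a frame are negligible, with one exception. If $\sigma$ contains a corner $Ne_l$, of colour $j$ say, then we only have
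$$F^+_\sigma(x)\approx C_\sigma(x+x_j\beta),\qquad\beta_j=0,\quad\|\beta\|\prec\eta .$$

\smallskip
3. {\it Corners.} For any alcove $\tau$, let $X^\tau$ be the point of the positive orthant at which all coordinates $x_i$ of $\tau$ equal 1. Set $\tilde X_r=X_r/X^\tau_r$. Then $F_\tau$ is the system $A_\tau f$ written in the variables $\tilde X$. Denote its coefficient at $\tilde X^\ba$ by $c_\ba$. By Lemma \ref{expand}, $\|c_\ba\|\prec1$ for all $\ba$.

For $\tau=\sigma$, by (A2) the substitution $x\mapsto x-x_j\beta$ is induced by a linear substitution $\tilde X_r\mapsto\tilde X_r-\beta'_r\tilde X_l$, $r\neq l$, where $\beta'$ is a permutation of $\beta$. Apply it to $f$, keeping the frame. This makes $F^+_\sigma\approx C_\sigma$, because the non-polynomial terms of $F_\sigma$ have coefficients $\prec\eta$ and so contribute $\prec\eta\|\beta\|$.

Let us check that the other alcoves $\tau$ are affected negligibly. In their variables the substitution reads $\tilde X_r\mapsto\tilde X_r-\beta'_r\vartheta_r\tilde X_l$, where
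$$\vartheta_r=(X^\tau_l/X^\tau_r):(X^\sigma_l/X^\sigma_r).$$
Go from $\sigma$ to $\tau$ along a generic segment. Any hyperplane that we cross has an equation $\sum_{r\in J}w_r=\mbox{const}$ with $l\notin J$, and this sum increases at the crossing.

The linear function $\bw\mapsto\sum w_r\log X^\tau_r$ agrees with $-\log s_\bw$ at the vertices of $\tau$. Hence a crossing multiplies $\vartheta_r$ by the number $\epsilon$ of the crossed facet if $r\in J$, and preserves $\vartheta_r$ otherwise. Let $h\geq1$ be the number of crossed hyperplanes $w_l=\mbox{const}$. Then $\vartheta_r\leq\eta^h$ for all $r\neq l$.

The polynomial terms of $F_\tau$ have exponents with $\sum_{r\neq l}a_r\leq3h+3$. By the binomial formula, such a coefficient $c_\ba$ changes by at most
$$\max_{\ba'}\|c_{\ba'}\|\cdot\Big(\prod_{r\neq l}(1-\|\beta\|\eta^h)^{-a_r-1}-1\Big)\ \prec\ (h+n)\,\eta^{h+1}.$$
This is negligible uniformly in $h$.

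Treat all $n$ corners in turn. All errors are then $\prec\eta^2$, hence smaller than $\eta/2$. Our changes can be made continuously within the class of $\theta$-frames with $\theta\prec\eta$, and they keep the system outside $\Sigma$. So they preserve the sign vector. \hfill $\Box$

\subsection{Proof of Theorem \ref{trapped}}
The set $\Omega(\omega)$ is obviously open. Let $f^{(t)}\in\Omega(\omega)$, $t=1,2,\dots$, converge to $f\notin\Sigma$. We have to show that $f\in\Omega(\omega)$.

Let $\sigma$ be the alcove at the corner $Ne_0$. By Proposition \ref{improve} we can write
$$f^{(t)}\circ B^{(t)}=A^{(t)}h^{(t)}$$
with invertible matrices $A^{(t)},B^{(t)}$, where $h^{(t)}$ has an $\eta/2$-frame with the sign vector $\omega$. Rescaling the variables and changing $A^{(t)}$, we can assume that $s_\bw=1$ at the vertices of $\sigma$, that $A_\sigma=\Id$, and that $\|B^{(t)}\|=1$. By (A2), the coordinates $x$ of $\sigma$ are then proportional to a permutation of the $X_r$.

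Since all $\epsilon<1$, the piecewise linear extension of $\log s_\bw$ to $\Delta$ is concave. So $s_\bw\leq1$ everywhere. The matrices of our frames are bounded as well, because $N$ is fixed. Passing to a subsequence, we get $h^{(t)}\to h$ and $B^{(t)}\to B\neq0$.

The Laurent system $F_\sigma$ of $h$ still satisfies $\|F_\sigma-C_\sigma\|_*\prec\eta$. In particular, the components of $h$ are linearly independent. Hence the $A^{(t)}$ converge to a matrix $A$, and $f\circ B=Ah$.

\smallskip
{\it The matrix $A$ is invertible.} Suppose that $AQ=0$ and $\|Q\|=1$. Since $f\notin\Sigma$, all real zeros of $Ah$ lie in $\ker B$. So they lie in some hyperplane $\{\ell=0\}$, where $\ell$ is a linear form in $y_0,\dots,y_m$ with $\|\ell\|=1$.

Let $y\in\Gamma_0$ and $|\Lambda Q(y)|\geq\eta^{1/4}$. The map $(y',z)\mapsto C_\sigma(y')-zQ$, where $y'$ runs through the chart $y_0=1$ and $z\in\R$, vanishes at $(y,0)$. The inverse of its Jacobi matrix at this point has norm $\prec\eta^{-1/4}$. By the inverse function theorem, the equation $F_\sigma(y')=zQ$ has a solution with $\|y'-y\|\prec\eta^{3/4}$. This solution is a zero of $Ah$, so $|\ell(y)|\prec\eta^{3/4}$. Thus
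$$|\ell\cdot\Lambda Q|\prec\eta^{1/4}\qquad\mbox{everywhere on }\Gamma_0 .$$
By Proposition \ref{rigid}, each system $\ell\,y_b^2\,Q$ is then at distance $\prec\eta^{1/4}$ from a trivial one.

Let $a\geq1$. Choose $j$ with $|\ell[y_j]|=1$, and $b\in Z\setminus\{a,j\}$. The monomial $y_jy_b^2$ does not occur in the $a$-th component of any trivial system. Therefore $|Q_a|\prec\eta^{1/4}$ for all $a\geq1$. But then $|\Lambda Q|>1/2$ on $\Gamma$, so $|\ell|\prec\eta^{1/4}$ on $\Gamma_0$. The same argument now applies with $e_1$ in place of $Q$, and gives a contradiction.

\smallskip
{\it The matrix $B$ is invertible.} Take $y\in\Gamma$ with exactly one non-zero coordinate among $y_1,\dots,y_m$, whose index is in $Y$. Then $q_\sigma(y)=1$. By Euler's identity, the Jacobi matrix of $C_\sigma:\R^n\to\R^n$ at this point has an inverse of norm $\prec1$. Hence the Jacobian of $h=A^{-1}f\circ B$ is not identically zero.

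\smallskip
So $h\notin\Sigma$. In particular $h(e_l)\neq0$ for all $l$, and therefore the numbers $s_\bw$ at the corners stay away from 0. By concavity, the same is true for all $s_\bw$. A subsequence of our frames thus converges to an $\eta$-frame of $h$, whose sign vector is $\omega$ by continuity. Hence $f\in\Omega(\omega)$. \hfill $\Box$

\section{Proof of Theorem \ref{main}}\label{count}

In this section $n$ is fixed, and the constants in $O(\cdot)$ may depend on $n$. The upper bound follows from Theorem \ref{upper}, so we prove the lower one.

\subsection{Patchworked systems}\label{patch}
Fix a labelling and a set of {\em marked} vertices. Let $\chi(\bw)=1$ for marked vertices, and $\chi(\bw)=-8n$ for the others. Take numbers $0<\epsilon\ll\varepsilon_2\ll\varepsilon_1\ll2^{-K}$. Set $A_\sigma=\Id$ and
$$\log s_\bw=\tfrac12\log\epsilon\cdot\sum_{j<l}(z_j-z_l)^2 .$$
Then all $\epsilon_{\sigma,i}$ are equal to $\epsilon$. There is a unique $f\in\PP^n_{d,n}$ such that, for all $\sigma$,
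\begin{equation}\label{model}
F_\sigma^+=C_\sigma+\Big(-\varepsilon_1y_0\sum_{a\geq1}y_a^2+\varepsilon_2\sum_i\chi(\bw_i)x_i^3\Big)e_0 .
\end{equation}
Indeed, the data of a vertex $\bw_i$ enter only the terms divisible by $x_i$. So different alcoves prescribe the same coefficients on their common faces.

As $\epsilon\to0$, each $F_\sigma$ tends to $F^+_\sigma$, and the boxes of different alcoves become disjoint in $\RP^m$. So the points $\hat y$ give $3^mN^m=d^m$ distinct non-degenerate common zeros of $f_1,\dots,f_m$. By B\'ezout's theorem there are no other common zeros. The signs of $f_0$ at these points are read from (\ref{model}):

--- if $q_\sigma(y)\neq0$, then $\omega(\sigma,y)=\sign q_\sigma(y)$;

--- if $q_\sigma(y)=0$ and $y$ is not the origin $0$ of the grid, then $\omega(\sigma,y)=-1$;

--- $\omega(\sigma,0)=+1$ if all vertices of $\sigma$ are marked, and $\omega(\sigma,0)=-1$ otherwise.

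\noindent
Since $q_\sigma(0)=0$, this sign vector is admissible. Thus $f\notin\Sigma$ and $f\in\Omega(\omega)$.

\subsection{The index}\label{index}
Let $o(\sigma)=\pm1$ be the sign of the Jacobian of the change $X\mapsto x$. By (\ref{trans}), adjacent alcoves have opposite signs. Pairing $\sigma$ with $\sigma_0$ whenever the latter exists, we see that
$$I_*=\sum_\sigma o(\sigma)=O(N^{m-1}).$$
Set $o(y)=\prod_a\sign(3y_a^2-1)$, so that $\sum_{y\in\Gamma}o(y)=1$, and put
$$I(f)=\sum_{\omega(\sigma,y)=+1}o(\sigma)o(y).$$
Let us count the preimages of the point $e_0$ under $f/|f|$. For even $d$, the index of $f$ equals $I(f)$, taken modulo 2 if $n$ is odd. For odd $d$, the antipodes of the zeros with $f_0<0$ also contribute, with the opposite signs, and the index equals $2I(f)-I_*$. So it is enough to control the number $I(f)$.

\begin{lemma}
There is a labelling such that $I(f)=O(N^{m-1})$ when no vertices are marked.
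\end{lemma}

\noindent
{\it Proof.} The number of labels exceeds the number of partners of any vertex by at least 2. Hence labellings exist, and any two of them are connected by changes at one vertex at a time. Indeed, to give a vertex the desired label, we first remove this label from its partners. Each such change alters $I(f)$ by $O(1)$.

Partners have the same colour, so we can permute the labels within each colour independently. Therefore, for a uniformly random labelling, the $n$ labels of an alcove have a distribution which does not depend on the alcove. The mean value of $I(f)$ is thus a bounded multiple of $I_*$. By the previous paragraph, some labelling gives a value within $O(1)$ of this mean. \hfill $\Box$ \medskip

Fix such a labelling. Choose $L$ alcoves with $o(\sigma)=1$ and $L$ alcoves with $o(\sigma)=-1$, so that no alcove meets two of the chosen ones. We can do this with an even $L\geq cN^m$, where $c>0$ depends on $n$ only.

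For any subset ${\mathcal S}$ of the chosen alcoves, mark all vertices of its members, and denote the resulting system by $f_{\mathcal S}$. Then $\omega(\sigma,0)=+1$ exactly for $\sigma\in{\mathcal S}$, and
$$I(f_{\mathcal S})=I(f_\emptyset)+(-1)^m\sum_{\sigma\in{\mathcal S}}o(\sigma).$$
The last sum takes any integer value $j$ with $|j|\leq L/2$ for
$$\binom{2L}{L+j}\geq\binom{2L}{L/2}\geq2^L$$
subsets ${\mathcal S}$. So, if $c_1$ is small and $d$ is large, any value $\iota$ of the index with $|\iota|\leq c_1d^m$ is taken by at least $2^L$ of the systems $f_{\mathcal S}$. Theorem \ref{main} now follows from the next lemma.

\subsection{Counting the chambers}

\begin{lemma}
Any chamber contains at most $N^{O(1)}$ of the systems $f_{\mathcal S}$.
\end{lemma}

\noindent
{\it Proof.} First we show that the sign $\omega(\sigma,0)$ of a framed system can be found without knowing the frame. Suppose that a system
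$$\tilde F(x)=AF_\sigma(\vartheta_0x_0,\dots,\vartheta_mx_m),\qquad A\in GL_n(\R),\quad\vartheta_i>0,$$
also satisfies $\|\tilde F^+-C_\sigma\|<\eta$.

For a cubic monomial $\nu$ in the variables $x$, consider the determinant of the coefficient vectors at $\nu,x_1^3,\dots,x_m^3$. For $C_\sigma$ the last $m$ vectors are $e_1,\dots,e_m$, so this determinant is the coefficient of $\nu$ in $q_\sigma$. On passing from $F_\sigma$ to $\tilde F$, it is multiplied by $\nu(\vartheta)$ and by a factor not depending on $\nu$.

Given $a\neq a'$, take $b,c$ from Lemma \ref{ext}(a) with $T=U=\{a,a'\}$. The monomials $x_ax_bx_c$, $x_{a'}x_bx_c$ and $x_0x_b^2$ have coefficient 1 in $q_\sigma$. It follows that all ratios $\vartheta_i/\vartheta_j$ differ from 1 by $\prec\eta$. By homogeneity we may assume that $\vartheta_0=1$, and then $\|A-\Id\|\prec\eta$. Join $(A,\vartheta)$ to the identity by a segment. Since our system is not in $\Sigma$, we see that $\tilde F$ and $F_\sigma$ define the same signs.

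Now fix a system $f$ in our chamber. For each alcove $\sigma$, consider the following condition on a matrix $B\in GL_n(\R)$:

\smallskip
\noindent
there exist an invertible matrix $A_\sigma$, positive numbers $s_{\bw_0},\dots,s_{\bw_m}$, and a point $\hat y$ within $1/10$ of the origin of the grid, such that the Laurent system $F_\sigma$ of $f\circ B$ satisfies
$$\|F^+_\sigma-C_\sigma\|<\eta,\qquad F_{\sigma,1}(\hat y)=\dots=F_{\sigma,m}(\hat y)=0<F_{\sigma,0}(\hat y).$$

If $f_{\mathcal S}$ lies in our chamber, then by Theorem \ref{trapped} some $f\circ B$ has an $\eta$-frame with the sign vector of $f_{\mathcal S}$. By the above, this $B$ satisfies the condition exactly for $\sigma\in{\mathcal S}$.

After clearing denominators, each condition is an existential formula with $O(1)$ variables and $O(1)$ polynomials of degree $O(N)$. By effective quantifier elimination (\cite{BPR}, Chapter 14), it is determined by the signs of $N^{O(1)}$ polynomials of degree $N^{O(1)}$ in the $n^2$ entries of $B$. Any $S$ polynomials of degree $\leq S$ in a fixed number of variables realize at most $S^{O(1)}$ combinations of signs (\cite{BPR}, Chapter 7). Hence only $N^{O(1)}$ sets ${\mathcal S}$ occur. \hfill $\Box$

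\section{The upper bound and the remaining cases}

\subsection{Proof of Theorem \ref{upper}}
Choose a Euclidean structure on $\PP^k_{d,n}$, a point $f^*$ in this space, and a positive definite form $\psi$ of degree $4d+2$. Set
$$\Psi(f,X)=|X|^{2d+2}|f(X)|^2-\psi(X).$$
The set of all $f$ with $\Psi(f,\cdot)\geq0$ is closed and does not meet $\Sigma$. It contains a positive multiple of any non-resultant system. So its intersection with any component of $\PP^k_{d,n}\setminus\Sigma$ is closed and non-empty. Let $f$ be a point of this intersection nearest to $f^*$.

Consider the gradients $\nabla_f\Psi(f,X)$ at those $X\in S^m$ where $\Psi(f,X)=0$. They form a compact set and have positive scalar products with $f$, so they generate a closed convex cone. This cone contains $f-f^*$. Otherwise a separating vector, increased by a small multiple of $f$, would give an allowed direction decreasing the distance to $f^*$. By Carath\'eodory's theorem,
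\begin{equation}\label{kkt}
f-f^*=\sum_{j=1}^r\alpha_j\nabla_f\Psi(f,X^{(j)}),\qquad\nabla_X\Psi(f,X^{(j)})=0,
\end{equation}
where $0\leq r\leq D$ and the gradients in the sum are linearly independent.

This independence means that the functionals $g\mapsto\langle f(X^{(j)}),g(X^{(j)})\rangle$ are independent. Hence there are forms $h_1,\dots,h_r$ of degree $2d$ such that $h_j$ equals 1 at $X^{(j)}$ and vanishes at the other points. Call configurations with this property {\em independent}. This is an open condition.

The system (\ref{kkt}) consists of $D+nr$ equations in the $D+r+mr$ unknowns $f$, $\alpha_j$, $X^{(j)}$. The products of the $h_j^2$ and quadratic forms realize arbitrary 1-jets at the points of an independent configuration. So over independent configurations our equations are submersive with respect to the parameters $(f^*,\psi)$. By Sard's theorem we can choose these parameters so that all solutions with independent configurations are non-degenerate. In particular, there are finitely many of them.

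Choose an affine chart of $\RP^m$ containing all points of these solutions. In this chart the equations have degree $\leq2$ in $(f,\alpha)$, and degree $\leq4d+2$ in the $mr$ coordinates of the points. By the bihomogeneous B\'ezout theorem, the number of non-degenerate solutions is at most
$$\binom{D+nr}{mr}2^{D+r}(4d+2)^{mr}\leq4^D\left(2^{n+1}(4d+2)^m\right)^r .$$
Each of our nearest points $f$ gives at least $r!$ solutions, which differ by the order of the points. It remains to divide by $r!$ and sum over $r$. \hfill $\Box$

\subsection{Which other spaces of non-resultant systems are unstable?}
The proof of Theorem \ref{main} leaves three cases open.

The number $n_0$ obtained from it is very large, because we use $2^{-\gamma K}$ as a small parameter. We do not know whether the index classifies the chambers for small $n\geq3$, in particular for $n=3$.

The divisibility of $d$ by 3 is used to tile the Newton simplex by copies of the Newton simplex of a cubic. It seems likely that the lower bound holds for all large $d$, but this is not proved here.

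Finally, for even $d$ and $2\leq k<n$ the set $\Sigma$ has interior points, so a generic perturbation of a system with many real zeros need not be non-resultant. Our construction does not apply to this case.

\medskip
\noindent
{\bf Problem.} Find the smallest $n$ for which some space $\PP^n_{d,n}\setminus\Sigma$ has two chambers of the same index.

\begin{thebibliography}{99}

\bibitem{AKY} M.~Adamaszek, A.~Kozlowski, K.~Yamaguchi, {\it Spaces of algebraic and continuous maps between real algebraic varieties}, arXiv:0809.4893.

\bibitem{Aum} A.~Aumonier, {\it The topology of spaces of holomorphic maps to projective space}, arXiv:2402.05500.

\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy, {\it Algorithms in real algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{Beigel} R.~Beigel, {\it Perceptrons, PP, and the polynomial hierarchy}, Comput. Complexity {\bf 4} (1994), 339--349.

\bibitem{Brockett} R.W.~Brockett, {\it Some geometric questions in the theory of linear systems}, IEEE Trans. Automat. Control {\bf 21} (1976), 449--455.

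\bibitem{KSZ} M.M.~Kapranov, B.~Sturmfels, A.V.~Zelevinsky, {\it Chow polytopes and general resultants}, Duke Math. J. {\bf 67} (1992), 189--218.

\bibitem{KY} A.~Kozlowski, K.~Yamaguchi, {\it Simplicial resolutions and spaces of algebraic maps between real projective spaces}, arXiv:1109.0352.

\bibitem{LP} T.~Lam, A.~Postnikov, {\it Alcoved polytopes, I}, Discrete Comput. Geom. {\bf 38} (2007), 453--478.

\bibitem{MP} M.~Minsky, S.~Papert, {\it Perceptrons}, MIT Press, 1969.

\bibitem{Most} J.~Mostovoy, {\it Spaces of rational maps and the Stone--Weierstrass theorem}, Topology {\bf 45} (2006), 281--293; {\it Truncated simplicial resolutions and spaces of rational maps}, Q. J. Math. {\bf 63} (2012), 181--187.

\bibitem{OK} S.Yu.~Orevkov, V.M.~Kharlamov, {\it Asymptotic growth of the number of classes of real plane algebraic curves as the degree grows}, J. Math. Sci. {\bf 113} (2003), 666--674.

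\bibitem{PW} E.~Pratt, K.~Wang, {\it Avoidance loci of real projective varieties}, arXiv:2511.15888.

\bibitem{Segal} G.~Segal, {\it The topology of spaces of rational functions}, Acta Math. {\bf 143} (1979), 39--72.

\bibitem{V2} V.A.~Vassiliev, {\it Homology of spaces of non-resultant polynomial systems in $\R^2$ and ${\mathbb C}^2$}, arXiv:1409.6005.

\bibitem{V3} V.A.~Vassiliev, {\it Homology groups of spaces of non-resultant quadratic polynomial systems in $\R^3$}, arXiv:1412.8194.

\bibitem{V18} V.A.~Vassiliev, {\it Twisted homology of configuration spaces, homology of spaces of equivariant maps, and stable homology of spaces of non-resultant systems of real homogeneous polynomials}, arXiv preprint, September 2018.

\bibitem{Viro} O.Ya.~Viro, {\it Patchworking real algebraic varieties}, arXiv:math/0611382.

\end{thebibliography}

\end{document}
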